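# Sharp bounds for products of conjugates in the isometry groups of Urysohn spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tent and Ziegler proved that if an isometry $g$ of the Urysohn sphere moves a point by at least $1/m$, then every isometry is a product of at most $512m$ conjugates of $g^{\pm1}$. For every $n\ge3$ we determine exactly the isometries $g$ for which $n$ conjugates suffice. In particular, $512m$ can be replaced by $\max(3,m+1)$, which is optimal for $m\ge2$. We also prove that the bounded isometries of the unbounded Urysohn space form a simple group, again with a sharp bound. This determines all normal subgroups of the isometry group of that space.

## 1. Introduction

Let $\mathbb U_1$ be the Urysohn space of diameter $1$ (the Urysohn sphere), and let $\mathbb U_\infty$ be the unbounded Urysohn space. For an isometry $g$ of a metric space put
$$\mu(g)=\inf_x d(x,gx),\qquad \nu(g)=\|g\|=\sup_x d(x,gx).$$
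We call $g$ *bounded* if $\|g\|<\infty$.

### Previous results

Tent and Ziegler [TZ2] proved that $\operatorname{Isom}(\mathbb U_1)$ is simple. More precisely, if $d(a,ga)\ge1/m$ for some $a$, then every isometry is a product of at most $2^9m$ conjugates of $g$ and $g^{-1}$. Their method has since been extended to many other homogeneous structures; see [EHKLZ] and the overview in [BSWY]. I know of no better bound for $\mathbb U_1$.

The bounded isometries of $\mathbb U_\infty$ form a nontrivial proper normal subgroup $B$ of $\operatorname{Isom}(\mathbb U_\infty)$, as shown by Cameron and Vershik [CV]. Tent and Ziegler [TZ1] proved that if $g$ is unbounded, then every isometry of $\mathbb U_\infty$ is a product of eight conjugates of $g$. Hence $\operatorname{Isom}(\mathbb U_\infty)/B$ is simple. Melleray [M3] proved that $B$ is path-connected in the uniform metric. To my knowledge, it has remained open whether $B$ is simple.

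### New results

**Theorem A.** *Let $g\in\operatorname{Isom}(\mathbb U_1)$ and $n\ge3$. Every isometry of $\mathbb U_1$ is a product of $n$ conjugates of $g$ if and only if*
$$\mu(g)+(n-1)\|g\|\ge1 .$$
*If this inequality fails, some isometry is not a product of $n$ or fewer conjugates of $g^{\pm1}$.*

*In particular, if $\|g\|\ge1/m$ for an integer $m\geq 1$, then $\max(3,m+1)$ conjugates of $g$ suffice. This is optimal for every $m\ge2$.*

**Theorem B.** *Let $f,g\in B$ and $n\ge4$. If $0<\|f\|<(n-2)\|g\|$, then $f$ is a product of $n$ conjugates of $g$ by elements of $B$. The factor $n-2$ cannot be replaced by any larger real number.*

*Consequently $B$ is simple, and the only normal subgroups of $\operatorname{Isom}(\mathbb U_\infty)$ are $1$, $B$ and $\operatorname{Isom}(\mathbb U_\infty)$.*

Theorem B follows from a stability theorem for products of arbitrary conjugacy classes.

**Theorem C.** *Let $g_1,\dots,g_N$ be bounded isometries of $\mathbb U_1$ or of $\mathbb U_\infty$, where $N\ge5$. Let $k_1\ge\dots\ge k_N$ be their norms in decreasing order, and suppose that*
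$$\kappa=(k_3+\dots+k_N)-(k_1+k_2)>0 .$$
*Then there are isometries $h_i$ with*
$$\prod_{i=1}^N h_ig_ih_i^{-1}=1\qquad\text{and}\qquad \|h_i\|\le\frac{4k_3}{\kappa}\,\|g_1\cdots g_N\| .$$

For the sphere, Theorem 7.1 gives a necessary and sufficient condition for this equation to be solvable. We do not decide the case $n=2$ of Theorem A, or the boundary case $\|f\|=(n-2)\|g\|$ of Theorem B.

### Method

The proof uses neither stationary independence nor Baire category. It has three parts.

1. Two actions of a finitely generated group on a Urysohn space are uniformly approximately conjugate if they have the same functions $\mu,\nu$ and an orbit in common (Sections 2–4).
2. We adjoin a solution of the equation to the group $\langle g_1,\dots,g_N\rangle$ abstractly. Planar diagrams show that this can be done without changing $\mu$ and $\nu$ (Section 5).
3. Together these give an approximate solution. Iterating gives an exact one (Section 6).

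Part 1 is an analogue of the Weyl–von Neumann–Voiculescu theorem. Approximate conjugacy in the uniform metric was studied for generic isometries in [BBM]. The small-step argument of Section 3 is related to Melleray's work on fixed points [M1] and to the prolongations of types in [TZ1]. Part 2 uses the standard technique of pictures (see [BP]) and a length function of Graev type (compare [S]).

## 2. Adding an orbit

Fix $D\in\{1,\infty\}$ and write $U=\mathbb U_D$. All spaces on which groups act have finite distances that are at most $D$. We replace pseudometric spaces by their metric quotients without comment.

A *Katětov function* on a space $A$ is a real function $p\le D$ with
$$|p(a)-p(b)|\le d(a,b)\le p(a)+p(b).$$
A point $x$ *realises* $p$ if $d(x,a)=p(a)$ for all $a\in A$. We use the following standard facts; see [M2], and [TZ1, §4] for the last one.

- $U$ is complete, separable and geodesic, and realises every Katětov function on a finite subset.
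- A complete separable space that realises all such functions with arbitrarily small error is isometric to $U$.
- If $y\in U$ realises a Katětov function on a finite subset with error at most $\zeta$, then there is an exact realisation within distance $\zeta$ of $y$.

Let $G$ be the group of bounded isometries of $U$. It is complete in the bi-invariant metric $\|g^{-1}h\|$. **The letter $\psi$ always stands for either of the functions $\mu,\nu$.** We have
$$\psi(g^{-1})=\psi(g)=\psi(hgh^{-1}),\qquad \psi(gh)\le\psi(g)+\|h\|. \tag{1}$$

Let $\Lambda$ be a countable group. A *$\Lambda$-space* is a nonempty metric space on which $\Lambda$ acts by bounded isometries. It determines functions $\mu,\nu$ on $\Lambda$. A *length function* is a symmetric, subadditive function $\Lambda\to[0,\infty)$ that vanishes at $1$.

Let $A$ be a nonempty invariant subset of a $\Lambda$-space $X$. An *extension* of $A$ is a pair $(p,\delta)$, where $p$ is a Katětov function on $A$, $\delta\le D$ is a length function, and
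$$|p(a)-p(\lambda a)|\le\delta(\lambda)\le p(a)+p(\lambda a)\qquad(a\in A,\ \lambda\in\Lambda). \tag{2}$$
Equivalently, it is an invariant pseudometric $\rho$ on $A\sqcup\Lambda z$ that extends $d$, where $\Lambda z$ is a new free orbit. The correspondence is $\rho(z,a)=p(a)$ and $\rho(z,\lambda z)=\delta(\lambda)$.

The extension is *admissible* if $\mu\le\delta\le\nu$, where $\mu,\nu$ are computed in $X$. A point $x$ *realises* it if $x$ realises $p$ and $d(x,\lambda x)=\delta(\lambda)$ for all $\lambda$.

**Lemma 2.1.** *Let $p$ be a Katětov function on $A$. Let $\theta$ be a length function with $\mu\le\theta\le\nu$ and $|p(a)-p(\lambda a)|\le\theta(\lambda)$ for all $a,\lambda$. Put*
$$\varphi(\lambda)=\inf_{a\in A}\bigl(p(a)+p(\lambda a)\bigr),\qquad\delta=\min(\theta,\varphi).$$
*Then $(p,\delta)$ is an admissible extension.*

*Proof.* For $a,b\in A$ we have $p(\lambda a)\le p(\lambda b)+d(a,b)\le p(\lambda b)+p(b)+p(a)$. Since $\varphi$ is symmetric, this gives $|p(a)-p(\lambda a)|\le\varphi(\lambda)$. So (2) holds.

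From (2) we get $\varphi(\alpha\beta)\le\delta(\alpha)+\varphi(\beta)$, and taking inverses gives $\varphi(\alpha\beta)\le\varphi(\alpha)+\delta(\beta)$. As $\theta$ is subadditive, it follows that $\delta$ is subadditive. Finally, $\varphi(\lambda)\ge\inf_a d(a,\lambda a)\ge\mu(\lambda)$. ∎

The next lemma is a variant of the Katětov–Uspenskij construction [U].

**Lemma 2.2.** *Every separable $\Lambda$-space $X$ embeds equivariantly and isometrically in a $\Lambda$-space that is isometric to $U$ and has the same functions $\mu,\nu$.*

*Proof.* A Katětov function $p$ on a nonempty finite set $S\subset X$ extends to $X$ by
$$p(x)=\min\Bigl(D,\ \min_{a\in S}\bigl(p(a)+d(a,x)\bigr)\Bigr).$$
Lemma 2.1, with $A=X$ and $\theta=\nu$, adds an orbit that realises it. An element $\lambda$ moves the new point $\alpha z$ by $\delta(\alpha^{-1}\lambda\alpha)\in[\mu(\lambda),\nu(\lambda)]$. So $\mu$ and $\nu$ do not change.

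Repeat this countably many times, so as to treat a dense family of Katětov functions on finite subsets of every stage. The completion of the union is isometric to $U$. ∎

## 3. Realising admissible extensions

**Proposition 3.1.** *Let $U$ be a $\Lambda$-space, and let $(p,\delta)$ be an admissible extension of a countable, nonempty, invariant set $A\subset U$.*

*(a) Any finitely many of the conditions $d(x,a)=p(a)$ and $d(x,\lambda x)=\delta(\lambda)$ can be satisfied in $U$ with arbitrarily small error.*

*(b) If $\Lambda$ and $A$ are finite, then $(p,\delta)$ is realised in $U$.*

*Proof.* Let $V\supset U$ be the metric ultrapower of $U$, formed from bounded sequences and a nonprincipal ultrafilter on $\mathbb N$. The group $\Lambda$ acts on $V$. For (a), it suffices to realise $(p,\delta)$ in $V$.

We use the usual countable saturation of $V$. Consider countably many conditions of the forms $d(x,b)=r$ (with $b\in V$) and $d(x,\lambda x)=t$, at least one being of the first form. If every finite subsystem is solvable with arbitrarily small error, then the whole system is solvable in $V$. In particular, by the extension property of $U$, every Katětov function on a countable subset of $V$ is realised in $V$.

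**Fitting families.** Let $0<\eta<1$. For a pseudometric $\rho\le D$ on a set $M$ containing $z$, put $\bar\rho=\min(\rho,D-\eta)$. This is a pseudometric, and $\bar\rho\le\rho\le\bar\rho+\eta$.

Consider a countable family of points $b_s\in V$ with labels $m_s\in M$. We say that it *fits* $\rho$ if
$$\bar\rho(m_s,m_{s'})\le d(b_s,b_{s'})\le\bar\rho(m_s,m_{s'})+2\eta\qquad\text{for all }s,s'.$$
In that case
$$q(b_s)=\bar\rho(z,m_s)+\eta$$
is a well-defined Katětov function, by the triangle inequality for $\bar\rho$. We call any realisation of $q$ a *$\rho$-successor* of the family. We need two observations.

- **(F1)** If $|\rho-\rho'|\le\eta$, then $\bar\rho'\le\bar\rho+\eta\le\bar\rho'+2\eta$.
- **(F2)** Suppose the family contains $y$ with label $z$ and $\lambda y$ with label $\lambda z$. Then every $\rho$-successor $x$ satisfies
$$\bar\rho(z,\lambda z)\le d(x,\lambda x)\le\bar\rho(z,\lambda z)+2\eta .$$
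Indeed, $d(x,\lambda y)=\bar\rho(z,\lambda z)+\eta$ and $d(\lambda x,\lambda y)=\eta$.

Below, points of the base set are labelled by themselves. Each further point $x,y,u_j$ is labelled $z$, and its translate by $\lambda$ is labelled $\lambda z$.

**Step 1: one group element.** *Let $E\subset V$ be countable, nonempty and invariant, and let $q$ be a Katětov function on $E$. Fix $\lambda\in\Lambda$ and $t\in[\mu(\lambda),\nu(\lambda)]$ such that*
$$|q(b)-q(\lambda b)|\le t\le q(b)+q(\lambda b)\qquad(b\in E). \tag{3}$$
*Then $q$ has a realisation $x\in V$ with $d(x,\lambda x)=t$.*

We may assume $\lambda\ne1$. The set $I=\{d(y,\lambda y):y\in U\}$ is an interval with closure $[\mu(\lambda),\nu(\lambda)]$. For $y\in U$, every proper convex combination of $(q,t)$ and $(d(y,\cdot),d(y,\lambda y))$ satisfies (3) and has its second entry in $I$. By saturation, we may therefore assume that $t=d(y,\lambda y)$ for some $y\in U$.

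By (3), the pair $(q,t)$ defines a pseudometric $\rho$ on $E\sqcup\{z,\lambda z\}$ that extends $d$, with
$$\rho(z,b)=q(b),\qquad\rho(\lambda z,b)=q(\lambda^{-1}b),\qquad\rho(z,\lambda z)=t .$$
The pair $(d(y,\cdot),t)$ defines $\rho_0$ in the same way. Any two Katětov functions on $E$ differ by a bounded amount. So convex interpolation gives $\rho_0,\rho_1,\dots,\rho_r=\rho$ with $|\rho_i-\rho_{i+1}|\le\eta$.

The family $E\cup\{y,\lambda y\}$ fits $\rho_0$. Suppose that $E\cup\{x,\lambda x\}$ fits $\rho_i$, and let $x'$ be a $\rho_i$-successor of it. Then $E\cup\{x',\lambda x'\}$ fits $\rho_{i+1}$, by (F1) and (F2). After $r$ steps the required conditions hold with error at most $2\eta$. Since $\eta$ is arbitrary, saturation completes Step 1.

**Step 2: all group elements.** Let $\rho$ be the pseudometric on $A\sqcup\Lambda z$ given by $(p,\delta)$. Choose $y_0\in A$, and let $\rho_0$ be the admissible extension of $A$ that $y_0$ realises. Then $|\rho-\rho_0|\le2p(y_0)$. Convex interpolation gives admissible extensions $\rho_0,\dots,\rho_r=\rho$ with $|\rho_i-\rho_{i+1}|\le\eta$.

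The family $A\cup\Lambda y_0$ fits $\rho_0$. Suppose that $A\cup\Lambda y$ fits $\rho_i$. We shall find $y'$ such that $A\cup\Lambda y'$ fits $\rho_{i+1}$. Saturation then proves (a), as in Step 1.

Enumerate $\Lambda=\{\lambda_1,\lambda_2,\dots\}$ and put
$$t_j=\max\bigl(\rho_i(z,\lambda_jz),\ \rho_{i+1}(z,\lambda_jz)\bigr)\in[\mu(\lambda_j),\nu(\lambda_j)].$$
For both $l=i$ and $l=i+1$ we have
$$\bar\rho_l(z,\lambda_jz)\le t_j\le\bar\rho_l(z,\lambda_jz)+2\eta. \tag{4}$$

Put $u_0=y$, and suppose that $E_j=A\cup\Lambda u_0\cup\dots\cup\Lambda u_{j-1}$ fits $\rho_i$. Its successor function $q$ satisfies
$$|q(b)-q(\lambda_jb)|\le\bar\rho_i(z,\lambda_jz),\qquad q(b)+q(\lambda_jb)\ge\bar\rho_i(z,\lambda_jz)+2\eta .$$
By (4) and Step 1, the family $E_j$ has a $\rho_i$-successor $u_j$ with $d(u_j,\lambda_ju_j)=t_j$. By invariance and (F2), $E_{j+1}$ again fits $\rho_i$. This defines all the $u_j$.

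Now consider the smaller family
$$A\cup\{u_j,\ \lambda_ju_j: j\ge1\}.$$
It fits $\rho_{i+1}$. For pairs in $A$ this is clear, and for the pairs $(u_j,\lambda_ju_j)$ it is (4). For any other two members, the distance is exactly $\bar\rho_i+\eta$ evaluated at their labels, so (F1) applies.

Let $y'$ be a $\rho_{i+1}$-successor of this family. By invariance, and by (F2) applied to each pair $(u_j,\lambda_ju_j)$, the family $A\cup\Lambda y'$ fits $\rho_{i+1}$. This proves (a).

**Proof of (b).** Suppose that $y\in U$ realises $(p,\delta)$ with error at most $\zeta$. Let $\rho$ and $\rho'$ be the pseudometrics on $M=A\sqcup\Lambda z$ given by $(p,\delta)$ and by $y$. Put $c=0$ on $A$ and $c=\zeta$ on $\Lambda z$. Then $|\rho(m,m')-\rho'(m,m')|\le c(m)+c(m')$.

We can therefore join $(M,\rho)$ and $(M,\rho')$ into one invariant pseudometric space, using the cross distances
$$\min\Bigl(D,\ \min_{l\in M}\bigl(\rho(m,l)+c(l)+\rho'(l,m')\bigr)\Bigr).$$
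The two copies of $A$ become identified. We obtain an admissible extension $(p',\delta)$ of $A\cup\Lambda y$ with $p'|_A=p$ and $p'(y)\le\zeta$.

By (a), some $y'\in U$ with $d(y,y')\le3\zeta/2$ realises $(p,\delta)$ with error at most $\zeta/2$. Iterating gives a Cauchy sequence whose limit realises $(p,\delta)$. ∎

## 4. Approximate conjugacy and induced actions

**Proposition 4.1.** *Let $\Lambda$ be a finitely generated group with word length $w$. Let $U$ and $U'$ be $\Lambda$-spaces that are isometric to $\mathbb U_D$ and have the same functions $\mu,\nu$. Suppose that some $o\in U$ and $o'\in U'$ satisfy $d(o,\lambda o)=d(o',\lambda o')$ for all $\lambda$.*

*Then for every $\varepsilon>0$ there is a surjective isometry $h:U\to U'$ with*
$$d(h\lambda x,\lambda hx)\le\varepsilon\,w(\lambda)\qquad(x\in U,\ \lambda\in\Lambda).$$
*If $\Lambda$ is finite, one can take $\varepsilon=0$.*

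*Proof.* Consider finite tuples $(x_j)$ in $U$ and $(x'_j)$ in $U'$ that begin with $o$ and $o'$. Call them *$\tau$-matched* if
$$|d(x_j,\lambda x_l)-d(x'_j,\lambda x'_l)|\le\tau w(\lambda)\qquad\text{for all }j,l,\lambda. \tag{5}$$
Matched tuples are isometric, and they satisfy
$$|d(\lambda x_j,\lambda'x_l)-d(\lambda x'_j,\lambda'x'_l)|\le\tau w(\lambda)+\tau w(\lambda'). \tag{6}$$

*Claim. Given $\tau$-matched tuples, a point $x\in U$ and $\tau'>\tau$, there is $x'\in U'$ such that the tuples extended by $x$ and $x'$ are $\tau'$-matched.*

For $b\in A'=\bigcup_j\Lambda x'_j$, define
$$P_{\lambda,j}(b)=d(x,\lambda x_j)+\tau w(\lambda)+d(\lambda x'_j,b),\qquad p(b)=\min\Bigl(D,\ \inf_{\lambda,j}P_{\lambda,j}(b)\Bigr).$$
Each $P_{\lambda,j}$ is $1$-Lipschitz, and (6) gives $P_{\lambda,j}(b)+P_{\lambda',l}(b')\ge d(b,b')$. So $p$ is a Katětov function. For $\gamma\in\Lambda$ it has the following properties:

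1. $|p(\gamma x'_j)-d(x,\gamma x_j)|\le\tau w(\gamma)$;
2. $|p(b)-p(\gamma b)|\le d(x,\gamma x)+\tau w(\gamma)$;
3. $p(b)+p(\gamma b)\ge d(x,\gamma x)-\tau w(\gamma)$.

In property 1, the upper bound comes from $P_{\gamma,j}$ and the lower bound from (6). Property 2 follows from
$$P_{\gamma\lambda,j}(\gamma b)\le P_{\lambda,j}(b)+d(x,\gamma x)+\tau w(\gamma).$$
For property 3, we use (6) again:
$$\begin{aligned}
P_{\lambda,j}(b)+P_{\lambda',l}(\gamma b)
&\ge d(\gamma x,\gamma\lambda x_j)+d(\gamma\lambda x'_j,\lambda'x'_l)+d(\lambda'x_l,x)+\tau w(\lambda)+\tau w(\lambda')\\
&\ge d(\gamma x,x)-\tau w(\gamma).
\end{aligned}$$
Truncation at $D$ preserves all these inequalities.

Now put
$$\theta(\gamma)=\max\Bigl(d(x,\gamma x),\ \sup_b|p(b)-p(\gamma b)|\Bigr).$$
This is a length function. It lies between $\mu$ and $\nu$, because these functions are the same for $U$ and $U'$. Lemma 2.1 gives an admissible extension $(p,\delta)$ of $A'$. By properties 2 and 3,
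$$|\delta(\gamma)-d(x,\gamma x)|\le\tau w(\gamma). \tag{7}$$

Let $r$ be the largest of $d(o,x)$ and the distances $d(o,x_j)$. Choose $L$ with $\tau'L\ge4r$, and put $\zeta=(\tau'-\tau)/3$. By Proposition 3.1(a), some $y\in U'$ satisfies
$$|d(y,\gamma x'_j)-p(\gamma x'_j)|\le\zeta,\qquad|d(y,\gamma y)-\delta(\gamma)|\le\zeta\qquad\text{whenever }w(\gamma)\le L.$$
Move $y$ by at most $\zeta$ to a point $x'$ with $d(x',x'_j)=p(x'_j)=d(x,x_j)$ for all $j$.

We check (5), with $\tau'$, for the extended tuples. For $\lambda=1$ it holds by the choice of $x'$. For $1\le w(\lambda)\le L$, property 1 and (7) bound the difference by $\tau w(\lambda)+3\zeta\le\tau'w(\lambda)$. For $w(\lambda)>L$, both distances in (5) are within $2r$ of $d(o,\lambda o)=d(o',\lambda o')$. So they differ by at most $4r\le\tau'w(\lambda)$. This proves the claim.

The claim is symmetric in $U$ and $U'$. Start with the $0$-matched tuples $(o)$ and $(o')$. Go back and forth along countable dense sets, with tolerances increasing to $\varepsilon$. We obtain a surjective isometry $h$ such that
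$$|d(y,\lambda x)-d(hy,\lambda hx)|\le\varepsilon w(\lambda)\qquad(x,y\in U).$$
Now take $y=\lambda x$.

If $\Lambda$ is finite, Proposition 3.1(b) realises $(p,\delta)$ exactly. We can then keep $\tau=0$ throughout. ∎

**Lemma 4.2.** *Let $\Lambda\le G$ be countable, and let $\iota:\Lambda\to\Gamma$ be a homomorphism to a countable group. Let $|\cdot|$ be a conjugation-invariant length function on $\Gamma$. Suppose that $|\iota\lambda|\le\|\lambda\|$ for all $\lambda$, and that*
$$\psi(\lambda)\le\psi(\lambda')+\bigl|\gamma^{-1}\iota(\lambda)\gamma\,\iota(\lambda')^{-1}\bigr|\qquad(\lambda,\lambda'\in\Lambda,\ \gamma\in\Gamma,\ \psi\in\{\mu,\nu\}). \tag{8}$$
*Then $\Gamma$ acts on a space $U'$ isometric to $U$, with $\|\gamma\|\le|\gamma|$ for all $\gamma$. As a $\Lambda$-space, $U'$ contains a copy of $U$ and has the same functions $\mu,\nu$ as $U$.*

*Proof.* Taking $\lambda'=1$ and $\psi=\nu$ in (8) gives $|\iota\lambda|=\|\lambda\|$. So $\iota$ is injective, and we omit it. On $\Gamma\times U$ put
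$$d\bigl((\alpha,x),(\beta,y)\bigr)=\min\Bigl(D,\ \inf_{\lambda\in\Lambda}\bigl(|\alpha^{-1}\beta\lambda^{-1}|+d(x,\lambda y)\bigr)\Bigr).$$
Conjugation invariance gives $|u^{-1}\lambda|=|u\lambda^{-1}|$ and $|uv(\lambda\lambda')^{-1}|\le|u\lambda^{-1}|+|v\lambda'^{-1}|$ for $u,v\in\Gamma$. Hence $d$ is a pseudometric. It is separable, and $\Gamma$ acts isometrically by left multiplication. Taking $\lambda=1$ shows that $\gamma$ moves each point by at most $|\gamma|$.

The map $x\mapsto(1,x)$ is isometric, because $|\lambda|=\|\lambda\|$. It is $\Lambda$-equivariant, because $(1,\lambda x)$ and $(\lambda,x)$ have distance $0$.

Finally, for $\lambda\in\Lambda$, inequality (8) gives
$$d\bigl((\alpha,x),(\lambda\alpha,x)\bigr)\ge\min\Bigl(D,\ \inf_{\lambda'}\bigl(|\alpha^{-1}\lambda\alpha\lambda'^{-1}|+\mu(\lambda')\bigr)\Bigr)\ge\mu(\lambda).$$
So $\mu$ and $\nu$ are unchanged on $\Lambda$. Apply Lemma 2.2 to this $\Gamma$-space. ∎

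## 5. Diagrams

### Balanced lists

Consider a finite list of elements of $G$, append the identity to it, and write $\lambda_j$ for the resulting entries. The list is *$c$-balanced* if, for any two distinct positions $\alpha,\beta$ and both choices of $\psi$,
$$\psi(\lambda_\alpha)\le\psi(\lambda_\beta)+\sum_{j\ne\alpha,\beta}\|\lambda_j\|+c. \tag{9}$$
*Balanced* means $0$-balanced. We call $\alpha,\beta$ the *distinguished* positions, and we call the sum in (9) the *cost*. Conjugating or inverting entries does not affect (9).

- **(B1)** Suppose that a product of conjugates of the entries or their inverses, using each entry once, has norm at most $c$. Then the list is $c$-balanced. This follows from (1).
- **(B2)** If the list $(\mathcal L,\omega)$ is $c$-balanced and the list $(\mathcal L',\omega)$ is $c'$-balanced, then $(\mathcal L,\mathcal L')$ is $(c+c')$-balanced.

To prove (B2), we may assume that $\alpha$ lies in $\mathcal L$. If $\beta$ lies in $\mathcal L'$, add the inequalities for $(\alpha,\omega)$ and $(\omega,\beta)$. Otherwise, substitute $\|\omega\|\le\sum_{\lambda\in\mathcal L'}\|\lambda\|+c'$ into the inequality for $(\alpha,\beta)$ in the first list.

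### Diagrams and their faces

Fix $g_1,\dots,g_N\in G$ with $N\geq3$, and letters $a_1,\dots,a_N$. A *diagram* is a finite connected graph in the oriented sphere, with loops and multiple edges allowed, that has the following properties.

- It has $F\ge1$ *main vertices*, each of degree $2N$. The half-edges at a main vertex are marked $a_1,a_1^{-1},\dots,a_N,a_N^{-1}$ in counterclockwise order.
- Its other vertices are $T\ge0$ *leaves*, each of degree one.
- Every edge with both ends at main vertices joins a half-edge $a_i$ to a half-edge $a_i^{-1}$, for some $i$.

At a main vertex, the corner between $a_i$ and $a_i^{-1}$ has *colour* $i$ and carries the element $g_i$. The other $N$ corners are *blank* and carry $1$. The *label* of a face is the product of the elements at its corners, read in order around the face. It is defined up to conjugacy. A diagram is *$c$-balanced* if its list of face labels is.

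**Lemma 5.1.** *Every diagram is $F\varepsilon$-balanced, where $\varepsilon=\|g_1\cdots g_N\|$.*

*Proof.* Thicken the graph and remove a small disc at each main vertex. This gives a connected planar surface. Map it to a wedge of circles $x_1,\dots,x_N$, so that the map runs once along $x_i$ across each corner of colour $i$ and is constant elsewhere.

Each of the $F$ small boundary circles reads $(x_1\cdots x_N)^{\pm1}$. The other boundary circles read the face labels, written in the letters $x_i$. A suitable product of conjugates of the boundary loops of a planar surface is trivial. Substitute $g_i$ for $x_i$ and apply (B1). ∎

A *cycle face* of colour $i$ and length $m$ is a face that meets no leaf and has exactly $m$ corners, all of colour $i$. Its label is $g_i^m$.

**Lemma 5.2.** *A diagram has at least $(N-2)F+2-T$ cycle faces. If $T=0$, all other faces have only blank corners.*

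*Proof.* Follow the boundary of a face. Along an edge between main vertices, a corner of colour $i$ is followed by another corner of colour $i$. Likewise, the blank corner before $a_i$ is followed by a blank corner before $a_{i+1}$, with indices taken modulo $N$. Passing around a leaf switches between coloured and blank corners.

So a face that meets no leaf is either a cycle face or has only blank corners, and in the second case it has at least $N$ of them. There are $NF$ blank corners, so there are at most $F$ faces of the second kind. Every face meets an even number of leaves, so at most $T/2$ faces meet a leaf.

The graph has $F+T$ vertices and $NF+T/2$ edges. By Euler's formula it has $(N-1)F+2-T/2$ faces. Subtract $F+T/2$. ∎

Given two distinguished positions as in (9), we use the following notation:

- $b_i$ is the number of corners of colour $i$ on distinguished faces;
- $\ell_i$ is the number of undistinguished cycle faces of colour $i$ and length one;
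- $e\le2$ is the number of distinguished cycle faces.

There are $F$ corners of each colour. So the number of cycle faces is at most $e+\sum_i\bigl(\ell_i+\frac12(F-b_i-\ell_i)\bigr)$. Lemma 5.2 now gives
$$\sum_i(\ell_i-b_i)\ge(N-4)F+4-2e-2T. \tag{10}$$

### Adjoining a solution

Put $\Lambda=\langle g_1,\dots,g_N\rangle$, and define
$$R=\prod_{i=1}^Na_ig_ia_i^{-1},\qquad\Gamma=\bigl(\Lambda*\langle a_1\rangle*\dots*\langle a_N\rangle\bigr)\big/\langle\!\langle R\rangle\!\rangle,$$
where each $\langle a_i\rangle$ is infinite cyclic. Let $\iota:\Lambda\to\Gamma$ be the natural map.

**Proposition 5.3.** *Let $s\ge0$, and suppose that every diagram is $sT$-balanced, where $T$ is its number of leaves. Then $\Gamma$ has a length function that satisfies the hypotheses of Lemma 4.2 and has $|a_i|\le s$ for all $i$.*

*Proof.* Define $|\gamma|$ as the infimum of $\sum_j\|\omega_j\|+st$ over all expressions of $\gamma$ as a product of conjugates of elements $\iota\omega_1,\dots,\iota\omega_m$ (with $\omega_j\in\Lambda$) and of $t$ letters $a_i^{\pm1}$. This is a conjugation-invariant length function, with $|\iota\lambda|\le\|\lambda\|$ and $|a_i|\le s$.

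To prove (8), take such an expression for $\gamma^{-1}\iota(\lambda)\gamma\,\iota(\lambda')^{-1}$. It suffices to show that the list $(\lambda,\lambda',\omega_1,\dots,\omega_m)$ is $st$-balanced.

Let $K_0$ be a connected CW complex with fundamental group $\Lambda$. Let $K$ be its wedge with $N$ circles $a_1,\dots,a_N$. The expression yields a map from a sphere with holes to $K$, with three kinds of boundary circle:

- *$\Lambda$-holes*, which map into $K_0$ and represent $\lambda,\lambda',\omega_1,\dots,\omega_m$ up to inversion;
- $t$ *letter holes*, each of which runs once around some circle $a_i$;
- *$R$-holes*, each of which reads a fixed loop spelling $R$, or its reverse.

Among all such maps, choose one with the fewest $R$-holes. Make it transverse to the midpoints of the circles $a_i$, without changing it on the boundary. The preimage of the midpoints then consists of finitely many disjoint closed curves and arcs. Regard the $R$-holes and letter holes as vertices, of degrees $2N$ and $1$, and regard the arcs as edges.

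Read all holes counterclockwise. The two ends of an arc are then read as $a_i$ and $a_i^{-1}$, for some $i$. Suppose that an arc joins a hole reading $R$ to a hole reading $R^{-1}$. Each of $a_i$ and $a_i^{-1}$ occurs exactly once in $R$, so the two holes read mutually inverse loops starting from this arc. A curve closely surrounding the two holes and the arc is therefore null-homotopic in $K$. Filling it in removes two $R$-holes, which contradicts minimality.

Hence all $R$-holes in one connected component have the same orientation. So, after a reflection if necessary, every component that contains an $R$-hole is a diagram. Every other component is a closed curve or an arc between two letter holes.

Cut the sphere along the boundaries of thin regular neighbourhoods of all the components. The cutting curves map into the complement of the midpoints, which deformation retracts to $K_0$. So each cutting curve has a label in $\Lambda$, up to conjugacy and inversion. There are three kinds of piece.

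- The neighbourhood of a diagram with $T$ leaves. Its boundary labels are the face labels, which are $sT$-balanced by hypothesis.
- The neighbourhood of any other component. Its boundary labels are trivial.
- A planar surface that maps into the complement of the midpoints. Its boundary labels, including those of its $\Lambda$-holes, are balanced by (B1).

Every simple closed curve separates the sphere, so the pieces are glued along a tree. The diagrams have at most $t$ leaves in total. Repeated use of (B2) shows that the list of labels of the $\Lambda$-holes is $st$-balanced. ∎

## 6. Exact solutions, and Theorems B and C

**Proposition 6.1.** *Let $g_1,\dots,g_N\in G$ and $C\ge0$. Suppose that, for every choice of $G$-conjugates of $g_1,\dots,g_N$, all diagrams with $F>CT$ are balanced. Then there are $h_i\in G$ with*
$$\prod_ih_ig_ih_i^{-1}=1\qquad\text{and}\qquad\|h_i\|\le2C\,\|g_1\cdots g_N\|.$$

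*Proof.* Put $\varepsilon=\|g_1\cdots g_N\|$, and assume $\varepsilon>0$. Every diagram is $C\varepsilon T$-balanced. This holds by hypothesis if $F>CT$, and by Lemma 5.1 otherwise.

Proposition 5.3 and Lemma 4.2 give an action of $\Gamma$ on $U'$ with $\|a_i\|\le C\varepsilon$. The $\Lambda$-spaces $U$ and $U'$ have the same $\mu,\nu$ and have an orbit in common, so Proposition 4.1 applies. Transport the action of $\Gamma$ to $U$ by the resulting isometry. We obtain a homomorphism $\pi:\Gamma\to G$ with
$$\|\pi(a_i)\|\le C\varepsilon,\qquad\|\pi(\iota g_i)^{-1}g_i\|\le\frac{\varepsilon}{2N}.$$
Put $g'_i=\pi(a_i)g_i\pi(a_i)^{-1}$. Since $\pi(R)=1$, bi-invariance of the metric gives $\|g'_1\cdots g'_N\|\le\varepsilon/2$.

The tuple $(g'_i)$ satisfies the same hypothesis, so we can repeat this step. The conjugators used at step $j=0,1,\dots$ have norm at most $2^{-j}C\varepsilon$. By completeness of $G$, their products converge to elements $h_i$ of norm at most $2C\varepsilon$. In the limit, $\prod_ih_ig_ih_i^{-1}=1$. ∎

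**Proof of Theorem C.** We verify the hypothesis of Proposition 6.1 with $C=2k_3/\kappa$. The argument uses only the norms of the $g_i$, so it applies equally to their conjugates.

Take a diagram with $F>CT$, and distinguished positions $\alpha,\beta$. Put $y_i=F-\ell_i+b_i$. Then $0\le y_i\le2F$, and (10) gives $\sum_iy_i\le4F+2T$. Hence
$$\sum_i\|g_i\|\,y_i\le k_3\sum_iy_i+2F(k_1-k_3)+2F(k_2-k_3)\le2F(k_1+k_2)+2k_3T.$$
It follows that
$$\sum_i\|g_i\|(\ell_i-b_i)\ge\kappa F-2k_3T>0.$$
Therefore $\psi(\lambda_\alpha)\le\sum_ib_i\|g_i\|\le\sum_i\ell_i\|g_i\|$, which is at most the cost. So the diagram is balanced. ∎

**Proof of Theorem B.** Apply Theorem C to $(f^{-1},g,\dots,g)$, with $n$ copies of $g$. If $\|f\|\ge\|g\|$, then $\kappa=(n-2)\|g\|-\|f\|>0$. Otherwise $\kappa=(n-4)\|g\|+\|f\|>0$. So a $B$-conjugate of $f$, and hence $f$ itself, is a product of $n$ conjugates of $g$ by elements of $B$.

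Given nontrivial $f,g\in B$, we can choose $n$ large enough for this to apply. Thus $B$ is simple. A normal subgroup of $\operatorname{Isom}(\mathbb U_\infty)$ that is contained in $B$ is therefore $1$ or $B$. Any other normal subgroup contains an unbounded isometry, and so is the whole group by the theorem of [TZ1] quoted in the introduction.

For sharpness, let $k>0$ and $r>(n-2)k$. Apply Lemma 2.2 to two points at distance $k$, exchanged by $\mathbb Z/2$. This gives an involution $g$ with $\|g\|=k$. Apply it also to $\mathbb Z$ acting on $r\mathbb Z$ by translation. This gives $f$ with $\|f^j\|=jr$ for all $j\ge1$.

Suppose that $f=\sigma_1\cdots\sigma_n$, where each $\sigma_i$ is conjugate to $g$. Each power $(\sigma_1\sigma_2)^j$ is a product of two conjugates of $g$, so it has norm at most $2k$. Since $f$ is within $(n-2)k$ of $\sigma_1\sigma_2$, we get
$$jr=\|f^j\|\le j(n-2)k+2k\qquad\text{for all }j\ge1.$$
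This contradicts $r>(n-2)k$. ∎

## 7. The sphere, and Theorem A

In this section $D=1$, so that $G=\operatorname{Isom}(\mathbb U_1)$ and $\psi\le1$. In a diagram without leaves, every face label is a power of a single $g_i$. Whether such a diagram is balanced therefore depends only on the numbers $\mu(g_i^m)$ and $\nu(g_i^m)$.

**Theorem 7.1.** *Let $g_1,\dots,g_N\in\operatorname{Isom}(\mathbb U_1)$, where $N\ge3$, have orders $o_i\in\{1,2,\dots,\infty\}$. Assume that $\sum_i1/o_i<N-2$, or that all $o_i$ are finite. Then the equation $\prod_ih_ig_ih_i^{-1}=1$ has a solution if and only if every diagram without leaves is balanced.*

For nontrivial $g_i$, the assumption excludes only the case $N=3$ with orders $2,2,\infty$.

*Proof.* For necessity, apply Lemma 5.1 to conjugates of the $g_i$ whose product is $1$. For sufficiency we consider the two cases.

*Suppose that $\sum_i1/o_i<N-2$.* Choose positive integers $M_i\le o_i$ with $\chi=N-2-\sum_i1/M_i>0$. Put
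$$k_*=\min\{\|g_i^m\|:1\le i\le N,\ 1\le m<M_i\}>0,\qquad C=\frac{1+1/k_*}{\chi}.$$
These constants do not change when the $g_i$ are conjugated.

Consider a diagram with $T\ge1$ and $F>CT$. At most $F/M_i$ cycle faces of colour $i$ have length at least $M_i$. By Lemma 5.2, at least $\chi F-T>1/k_*$ undistinguished faces therefore have labels of norm at least $k_*$. So the cost is at least $1$, and the diagram is balanced. Diagrams with $T=0$ are balanced by assumption. Proposition 6.1 gives a solution.

*Suppose that all $o_i$ are finite.* Since $\psi\le1$, every diagram with $T\ge1$ is $T$-balanced. So Proposition 5.3 applies with $s=1$, and Lemma 4.2 gives an action of $\Gamma$ on $U'$.

Apply Proposition 4.1, with $\varepsilon=0$, to each finite group $\langle g_i\rangle$. We obtain surjective isometries $u_i:U\to U'$ such that $\iota g_i$ acts on $U'$ as $u_ig_iu_i^{-1}$. Since $R$ acts trivially, the isometries $h_i=u_1^{-1}a_iu_i$ solve the equation. ∎

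**Proof of Theorem A.** Put $k=\|g\|$.

*Necessity.* Apply Lemma 2.2 to two points at distance $1$, exchanged by $\mathbb Z/2$. This gives $f$ with $\mu(f)=1$. If $f$ is a product of at most $n$ conjugates of $g^{\pm1}$, then (1) gives $1\le\mu(g)+(n-1)k$.

*Sufficiency.* Assume that $\mu(g)+(n-1)k\ge1$. Then $nk\ge1$, and in particular $g\ne1$. Given $f\in G$, we apply Theorem 7.1 to the $N=n+1$ elements
$$g_0=f^{-1},\qquad g_1=\dots=g_n=g.$$
If $f$ or $g$ has infinite order, then $\sum_i1/o_i\le n/2<n-1$. So the assumption on the orders always holds.

It remains to check (9), with $c=0$, for a diagram without leaves. We may assume that $\alpha$ is a cycle face, since otherwise $\lambda_\alpha=1$. Let $b$ be its length. Let $b'$ be the length of $\beta$ if $\beta$ is a cycle face, and put $b'=0$ otherwise.

**Case 1: $\alpha$ has colour $i\ge1$.** Let $c_j$ be the part of the cost that comes from faces of colour $j$. The lengths of the faces of any one colour sum to $F$.

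Suppose first that $\beta$ has a colour $j\ge1$ with $j\ne i$. Then $\|g^{F-b}\|\le c_i$ and $\|g^{F-b'}\|\le c_j$. So $\|g^{b-b'}\|\le c_i+c_j$, and (9) follows from (1).

Otherwise choose any colour $j\ge1$ with $j\ne i$. No face of colour $j$ is distinguished, so $\|g^F\|\le c_j$. If $\beta$ has colour $i$, we get $\|g^{b+b'}\|\le c_i+c_j$. If it does not, we get $\|g^b\|\le c_i+c_j$. In both cases (9) follows from (1).

**Case 2: $\alpha$ has colour $0$.** Put $\ell=\ell_1+\dots+\ell_n$. The cost is at least $\ell_0\|f\|+\ell k$, while $\psi(\lambda_\alpha)\le\min(1,b\|f\|)$. So (9) holds if $\ell_0\ge b$ or $\ell\ge n$.

Assume instead that $\ell_0\le b-1$ and $\ell\le n-1$. Since $F\ge1$ and $n\ge3$, inequality (10) gives
$$\ell\ge(b-\ell_0)+b'+n+1-2e.$$
If $e=1$, this gives $\ell\ge n$, a contradiction. So $e=2$ and $b'\ge1$, and the inequality forces
$$b'=1,\qquad\ell_0=b-1,\qquad\ell=n-1.$$
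If $\beta$ has colour $0$, then (9) follows from $\psi(f^b)\le\psi(f)+(b-1)\|f\|$. Otherwise $\beta$ has label $g$, and the right side of (9) is at least $\mu(g)+(n-1)k\ge1$.

So all diagrams without leaves are balanced. By Theorem 7.1, $f$ is a product of $n$ conjugates of $g$.

*The bound $\max(3,m+1)$.* If $k\ge1/m$, the criterion holds for $n=\max(3,m+1)$. For optimality, apply Lemma 2.2 to the reflection of the set $\{-\frac1{2m},0,\frac1{2m}\}$. This gives $g$ with $\mu(g)=0$ and $\|g\|=1/m$ that moves some point by exactly $1/m$. For this $g$, the necessity argument shows that at least $m+1$ conjugates of $g^{\pm1}$ are needed. ∎

## References

- **[BBM]** I. Ben Yaacov, A. Berenstein, J. Melleray, *Polish topometric groups*, Trans. Amer. Math. Soc. 365 (2013).
- **[BP]** W. A. Bogley, S. J. Pride, *Aspherical relative presentations*, Proc. Edinburgh Math. Soc. 35 (1992), 1–39.
- **[BSWY]** T. Bernert, R. Sullivan, J. Winkel, S. Yang, *Determining the normal subgroups of the automorphism groups of ultrahomogeneous structures via stabilisers*, arXiv:2603.27890.
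- **[CV]** P. J. Cameron, A. M. Vershik, *Some isometry groups of the Urysohn space*, Ann. Pure Appl. Logic 143 (2006), 70–78.
- **[EHKLZ]** D. M. Evans, J. Hubička, M. Konečný, Y. Li, M. Ziegler, *Simplicity of the automorphism groups of generalised metric spaces*, J. Algebra 584 (2021); arXiv:1907.13204.
- **[M1]** J. Melleray, *On the geometry of Urysohn's universal metric space*, Topology Appl. 154 (2007), 384–403.
- **[M2]** J. Melleray, *Some geometric and dynamical properties of the Urysohn space*, Topology Appl. 155 (2008), 1531–1560.
- **[M3]** J. Melleray, *Polish groups and Baire category methods*, Confluentes Math. 8 (2016), 89–164.
- **[S]** K. Slutsky, *Graev metrics on free products and HNN extensions*, arXiv:1111.1538.
- **[TZ1]** K. Tent, M. Ziegler, *On the isometry group of the Urysohn space*, J. London Math. Soc. 87 (2013), 289–303; arXiv:1109.3811.
- **[TZ2]** K. Tent, M. Ziegler, *The isometry group of the bounded Urysohn space is simple*, Bull. London Math. Soc. 45 (2013), 1026–1030; arXiv:1211.5982.
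- **[U]** V. V. Uspenskij, *On the group of isometries of the Urysohn universal metric space*, Comment. Math. Univ. Carolin. 31 (1990), 181–182.
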